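\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\op}{\approx}
\DeclareMathOperator{\first}{first}
\DeclareMathOperator{\pred}{pred}
\DeclareMathOperator{\arm}{arm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Two Order-Preserving Squares per Character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two different, adjacent and order-isomorphic fragments of a string form an order-preserving square.
Gawrychowski, Ghazawi, and Landau [CPM 2023] proved that a string of length $n$ over $\sigma$ characters has
$\Oh(\sigma n)$ such squares, and that this is asymptotically tight. We give a proof of the upper bound that rests on
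a single one-paragraph lemma. Once a starting position is fixed, each character proposes at most two lengths by an
explicit formula, and every square has one of the proposed lengths. No periodicity argument is needed.
The proof gives the bound $2(\sigma-1)n$ and shows that the maximum number of squares starting at one position is
exactly $2\sigma-3$. It also simplifies the algorithm that reports all the squares in $\Oh(\sigma n)$ time.
\end{abstract}

\section{Introduction}

How many squares $uu$ can a string of length $n$ contain? Fraenkel and Simpson~\cite{FS} showed that at most $2n$
of them are distinct, and Brlek and Li~\cite{BL} lowered this to less than $n$. The question remains meaningful when
equality of the two halves is relaxed. In order-preserving matching~\cite{Kim,Kubica}, two strings are identified
when their characters are in the same relative order, as in $125$ and $345$. An order-preserving square is a
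concatenation of two such strings. As in~\cite{GGL}, we require the two strings to be different.

Kociumaka, Radoszewski, Rytter, and Wale\'n~\cite{KRRW} bounded the number of order-preserving squares in a string
over $\sigma$ characters by $\binom{\sigma}{2}n$. Gawrychowski, Ghazawi, and Landau~\cite{GGL} obtained the right
order of growth, $\Theta(\sigma n)$. Their upper bound groups the squares starting at one position by length, on a
dyadic scale. Three squares of similar length in a large group yield an order-preserving period, the period forces many
leftmost occurrences of characters in an earlier dyadic range, and a separate argument handles small groups.
This gives at most $64\sigma+3$ squares per position. We know of no other proof of the $\Oh(\sigma n)$ bound.
For the related parameterized squares, Hamai et al.~\cite{Hamai} proved a tight bound on the number of non-equivalent
ones, also by means of periodicity.

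On the algorithmic side, \cite{GGL} shows how to report all order-preserving squares in $\Oh(\sigma n)$ time.
Nakashima, Radoszewski, and Wale\'n~\cite{NRW} later showed how to count the distinct ones in $\Oh(n\log n)$ time.

\paragraph{Our results.}
We reprove the main theorem of~\cite{GGL}, with a smaller constant. The proof relies on no outside result.

\begin{theorem}\label{thm:main}
A string of length $n$ over an alphabet of size $\sigma$ has at most $2(\sigma-1)n$ occurrences of order-preserving
squares. For all $2\le\sigma\le n$, some such string contains at least $\sigma n/24$ order-preserving squares that
are distinct as words.
\end{theorem}

The lower bound, in Section~\ref{sec:lower}, uses the construction of~\cite{GGL} and is included for completeness.
Our contribution is the upper bound in Section~\ref{sec:upper}, where we also determine the exact maximum for a
single starting position. If ordinary squares are admitted as well, the number of distinct squares grows by less than
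$n$~\cite{BL}, so it remains $\Oh(\sigma n)$.

Since our proof names the possible lengths explicitly, it also leads to a short proof of the second theorem
of~\cite{GGL}, given in Section~\ref{sec:algo}.

\begin{theorem}\label{thm:algo}
Given a string of length $n$ over $\{1,\ldots,\sigma\}$, one can deterministically report all occurrences of
order-preserving squares, or one occurrence of each distinct such square, in $\Oh(\sigma n)$ time.
\end{theorem}

\paragraph{High-level description of our techniques.}
We start from an observation of Kociumaka et al.~\cite{KRRW}. If a square $uv$ is a prefix of a string, $b$ is a
character of $v$ missing from $u$, and $a$ is its counterpart in $u$, then $|u|$ is the distance between the leftmost
occurrences of $a$ and $b$. So the pair $\{a,b\}$ determines the square. They take the leftmost such $b$ in $v$.

We choose the pair by value instead. Let $a$ be the largest character of $u$ whose counterpart $b$ is larger than $a$.
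Then $b$ determines $a$: if $b$ first occurs at position $j$, then $a$ is the largest character below $b$ among the
first $\lfloor j/2\rfloor$ positions. Thus a single character determines the square. If no character has a larger
counterpart, we reverse the order of the alphabet, which costs a factor of two.

Two of these ingredients have precedents. An extremal choice among the characters that increase appears
in~\cite{GGL}, where it serves to find a new character in every block of an order-preserving period. Working with both
orders of the alphabet is familiar from the runs theorem~\cite{Runs}, and is also used in~\cite{GGL}. The new step is
the recovery of $a$ from $b$, which removes any need to compare two squares with each other.

\section{Preliminaries}

Strings are over $\{1,\ldots,\sigma\}$ with the usual order. Positions start from $1$, and $s[i..j]$ stands for
$s[i]\cdots s[j]$, which is empty if $j<i$. For a character $c$ occurring in $s$, let $\first_s(c)$ be the position of
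its leftmost occurrence. We omit the subscript when $s$ is clear.

We write $u\op v$, and call $u$ and $v$ \emph{order-isomorphic}, if $|u|=|v|$ and
$u[i]\le u[j]\Leftrightarrow v[i]\le v[j]$ for all $i,j$. Equivalently, there is a strictly increasing function $f$,
defined on the characters of $u$, such that $v[i]=f(u[i])$ for all $i$. If $u\op v$ and $u\ne v$, then $uv$ is an
\emph{op-square} with \emph{arms} $u$ and $v$. Note that there are no op-squares when $\sigma=1$.

An op-square is \emph{rising} if $f(c)>c$ for some character $c$ of $u$, and \emph{falling} if $f(c)<c$ for some
such $c$. Since $u\neq v$, at least one of the two holds. Replacing every character $c$ by $\sigma+1-c$ preserves
op-squares and exchanges the rising ones with the falling ones.

\section{Lower Bound}\label{sec:lower}

\begin{lemma}[cf.~\cite{GGL}]\label{lem:lower}
For $\sigma\ge2$ and $k\ge1$, the string $w=1^k2^k\cdots\sigma^k$ of length $m=\sigma k$ contains at least
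$\sigma m/12$ op-squares that are distinct as words.
\end{lemma}

\begin{proof}
For $\sigma=2$, take the $k=\sigma m/4$ strings $1^r2^r$ with $1\le r\le k$.
Now let $\sigma\ge3$ and $1\le t\le\lfloor\sigma/2\rfloor$. We have $w[p+tk]=w[p]+t$ whenever both positions exist, so
all $m-2tk+1$ fragments of length $2tk$ are op-squares. Each is longer than $k$, so its first character and the length
of its initial run of equal characters reveal its starting position. Hence they are distinct as words, and their total
number is at least
\[
k\sum_{t=1}^{\lfloor\sigma/2\rfloor}(\sigma-2t)
= k\lfloor\sigma/2\rfloor(\lceil\sigma/2\rceil-1)\ge\frac{(\sigma-2)m}{4}\ge\frac{\sigma m}{12}.\qedhere
\]
\end{proof}

Given $2\le\sigma\le n$, take $k=\lfloor n/\sigma\rfloor$ and pad $w$ arbitrarily to length $n$. As $m\ge n/2$, this
proves the second statement of Theorem~\ref{thm:main}.

\section{Upper Bound}\label{sec:upper}

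We fix a string $s$ and count its prefixes that are op-squares. Each character proposes an arm length as follows.

\begin{definition}\label{def:arm}
For a character $b$ of $s$, let $\pred(b)$ be the largest character smaller than $b$ in
$s[1..\lfloor\first(b)/2\rfloor]$, and let
\[ \arm(b)=\first(b)-\first(\pred(b)). \]
Both are undefined if that prefix has no character smaller than $b$.
\end{definition}

\begin{lemma}\label{lem:key}
If a prefix $uv$ of $s$ is a rising op-square, then $|u|=\arm(b)$ for some character $b$ of $s$.
\end{lemma}

\begin{proof}
Let $f$ be the increasing function that maps $u$ to $v$. Let $a$ be the largest character of $u$ with $f(a)>a$, and
put $b=f(a)$. No character $c$ of $u$ satisfies $a<c\le b$, since then $f(c)>f(a)=b\ge c$, contrary to the choice
of $a$. So $b$ does not occur in $u$, and $a$ is the largest character of $u$ smaller than $b$.
As $b$ occurs in $v$ exactly where $a$ occurs in $u$, we get
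\[ \first(b)=\first(a)+|u|. \]
Together with $\first(a)\le|u|$, this gives $\first(a)\le\first(b)/2\le|u|$. Therefore
$s[1..\lfloor\first(b)/2\rfloor]$ is a prefix of $u$ that contains $a$. Hence $\pred(b)=a$ and $\arm(b)=|u|$.
\end{proof}

For example, in $s=125\,345$ we have $a=2$ and $b=4$. The character $4$ first occurs at position $5$, the largest
character below it in $s[1..2]$ is $2$, and $\arm(4)=5-2=3$.

\begin{theorem}\label{thm:upper}
A string of length $n$ over $\{1,\ldots,\sigma\}$ has at most $2(\sigma-1)n$ occurrences of op-squares.
\end{theorem}

\begin{proof}
Let $s$ be any of the $n$ suffixes. Since $\arm(1)$ is undefined, Lemma~\ref{lem:key} shows that at most $\sigma-1$
prefixes of $s$ are rising op-squares. By reversing the alphabet, at most $\sigma-1$ are falling.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. The next statement is not needed for either of the two theorems in
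the introduction. It shows that counting each character twice is unavoidable.

\begin{proposition}\label{prop:exact}
For $\sigma\ge2$, the maximum number of op-square prefixes of a string over $\{1,\ldots,\sigma\}$ is exactly
$2\sigma-3$.
\end{proposition}

\begin{proof}
Apply Definition~\ref{def:arm} under both orders of the alphabet. The character $s[1]$ proposes no length. The next
distinct character to appear is preceded only by copies of $s[1]$, so it proposes a length under only one order.
By Lemma~\ref{lem:key}, there are at most $1+2(\sigma-2)$ op-square prefixes.

For the converse, write $z\langle c\rangle$ for $z$ with every $1$ replaced by $c$. Let $c_t=\sigma+1-t$, and define
\[ z_1=1,\qquad z_{t+1}=z_t\;z_t\langle c_t\rangle\;z_t\quad\text{for }1\le t\le\sigma-1. \]
Then $|z_t|=3^{t-1}$, and every character of $z_t$ other than $1$ exceeds $c_t$. The string $z_\sigma$ has the prefixes
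\[
z_t\cdot z_t\langle c_t\rangle\quad(1\le t\le\sigma-1)
\qquad\text{and}\qquad
z_t\,z_t\langle c_t\rangle\cdot z_t\,z_t\langle c_{t+1}\rangle\quad(1\le t\le\sigma-2).
\]
In the first family, the right arm arises from the left one by changing $1$ to $c_t>1$. In the second, it arises by
changing $c_t$ to $c_t-1>1$. Neither change affects the relative order of characters. So these are $2\sigma-3$
op-squares, and their arm lengths $3^{t-1}$ and $2\cdot3^{t-1}$ are all different.
\end{proof}

\section{Algorithm}\label{sec:algo}

Let $w[1..n]$ be the input. We work in the word RAM and assume $\sigma\le n$, as otherwise we can replace the
characters by their ranks in $\Oh(\sigma+n)$ time. A pair $(i,\ell)$ with $i+2\ell-1\le n$ represents the fragment with
halves $w[i..i+\ell-1]$ and $w[i+\ell..i+2\ell-1]$. Like~\cite{GGL}, we generate $\Oh(\sigma n)$ candidate pairs and
spend constant time on each. The simplification is in generating them, which now amounts to the folklore computation of
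maxima in a sliding window.

\begin{lemma}\label{lem:candidates}
In $\Oh(\sigma n)$ time we can list at most $2\sigma n$ pairs, each with unequal halves, that include all occurrences
of op-squares in $w$.
\end{lemma}

\begin{proof}
By symmetry, it suffices to cover the rising op-squares with $\sigma n$ pairs. Fix a character $b$. For each $i$ up to
the last occurrence of $b$, let $q_i$ be the first position of $b$ in $[i,n]$, and let
$e_i=\lfloor(i+q_i-1)/2\rfloor$. For $s=w[i..n]$, the prefix in Definition~\ref{def:arm} is the window $w[i..e_i]$.
Let $p_i$ be the leftmost position in this window of its largest character below $b$, if there is one. Then
$\arm(b)=q_i-p_i$, and we list $(i,\ell)$ with $\ell=q_i-p_i$, provided that it fits in $w$.
By Lemma~\ref{lem:key}, doing so for every $b$ covers all rising op-squares. The halves are unequal, because
$p_i\le e_i$ gives $p_i\le i+\ell-1$, while $w[p_i]<b=w[p_i+\ell]$.

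Both ends of the window are non-decreasing in $i$, so we can find all $p_i$ in one scan with a double-ended queue of
positions. When the right end reaches a position $p$ with $w[p]<b$, we remove from the back all positions holding
characters smaller than $w[p]$, and append $p$. Positions smaller than $i$ are removed from the front. The queue then
consists of the positions $p$ of the window such that $w[p]<b$ and no later character of the window lies strictly
between $w[p]$ and $b$. Its front is $p_i$. Every position is appended at most once, so the scan takes $\Oh(n)$ time
for each $b$.
\end{proof}

The candidates could be tested with the order-preserving suffix tree, as is done in~\cite{GGL}. To stay independent of
that paper, we use a standard index for parameterized matching. Two strings \emph{p-match} if a bijection between their
sets of characters maps one to the other. The \emph{prev-encoding} of a string replaces each character by the distance
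to its previous occurrence, or by $0$ if there is none. We need the following known facts.
\begin{enumerate}
\item[(F1)] Two strings p-match if and only if their prev-encodings are equal~\cite{Baker}.
\item[(F2)] For a string of length $n$ over $\sigma$ characters, the lexicographic order of the prev-encodings of its
suffixes, and the lengths of the longest common prefixes of neighbors in this order, can be computed in $\Oh(\sigma n)$
worst-case time~\cite{Fujisato}.
\item[(F3)] Given these lengths for a sorted list of $n$ strings, we can find the length of the longest common prefix of
any two of the strings in constant time, by a range minimum query, after $\Oh(n)$ preprocessing~\cite{BFC}.
\end{enumerate}

\begin{lemma}\label{lem:test}
After $\Oh(\sigma n)$ preprocessing, we can decide in constant time whether the halves of a pair $(i,\ell)$ are
order-isomorphic.
\end{lemma}

\begin{proof}
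Call the halves $u$ and $v$. The prev-encoding of a prefix is a prefix of the prev-encoding, so (F1)--(F3) let us check
in constant time whether $u$ and $v$ p-match. If not, we answer no. Otherwise it remains to decide whether the bijection
$f$ from $u$ to $v$ is increasing.

Let $D_j$ list the distinct characters of $w[j..n]$ in the order of their leftmost occurrences, each stored with the
position of that occurrence in $w$. Let $R_j[t]$ be the number of characters in $D_j[1..t-1]$ smaller than $D_j[t]$.
If $u$ has $d$ distinct characters, then $f$ maps $D_i[1..d]$ to $D_{i+\ell}[1..d]$. The relative order of a sequence
of distinct characters determines these counts and is determined by them. Hence $f$ is increasing if and only if
$R_i[1..d]=R_{i+\ell}[1..d]$.

We obtain $D_j$ from $D_{j+1}$ by moving $w[j]$ to the front, where an absent $w[j]$ is regarded as coming from the end.
Its count becomes $0$, the count of every larger character that it overtakes grows by one, and the other counts do not
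change. So all $D_j$ and $R_j$ are computed in $\Oh(\sigma n)$ time. Within the same time we pad the strings $R_j$ to
length $\sigma$, radix sort them, compare neighbors directly, and apply (F3). A query now gives the length $r$ of the
longest common prefix of the padded $R_i$ and $R_{i+\ell}$. Finally, $r\ge d$ holds unless $D_i$ has an $(r+1)$-th entry
and its stored position is smaller than $i+\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
We test the pairs from Lemma~\ref{lem:candidates} with Lemma~\ref{lem:test}, and remove repeated pairs by radix sort.
What remains is exactly the set of occurrences of op-squares. To report each word only once, let $\mathrm{LPF}[i]$ be the
length of the longest prefix of $w[i..n]$ that also starts at an earlier position. This array can be computed in
$\Oh(n)$ time~\cite{CI}, and $(i,\ell)$ is the leftmost occurrence of its word if and only if $2\ell>\mathrm{LPF}[i]$.
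\end{proof}

\section{Open Problems}

When $n$ is a multiple of $\sigma\ge3$, the maximum number of distinct op-squares lies between $(\sigma-2)n/4$ and
$(2\sigma-3)n$. What is the right constant in front of $\sigma n$? By Proposition~\ref{prop:exact}, a better upper bound
has to consider several starting positions together. The question from~\cite{GGL} of how many op-squares in a string
can be pairwise non-order-isomorphic is not settled by our argument.

\end{document}
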